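\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainresult}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{Rigid isotopy of real intersections of three quadrics in $\PP^4$}
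\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify smooth real complete intersections of three quadrics in $\PP^4$ up to rigid isotopy. There are $18$ classes. A class is determined by the topological type of the curve and by the number of ovals along which the three quadrics define a twisted framing. At most one oval is twisted, unless the curve is dividing and has exactly two ovals. We also express the sign of the discriminant in terms of these invariants.
\end{abstract}

\maketitle

\section{Introduction}

Three general real quadrics in $\PP^4$ meet in a smooth real curve of degree $8$ and genus $5$. Let
\[
\cN\subset \Gr(3,15)
\]
be the open set of nets of quadrics whose base scheme is a smooth curve. Two real curves of this kind are \emph{rigidly isotopic} if their nets lie in the same connected component of $\cN(\RR)$. In this paper we find all of these components.

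The classification of smooth real curves up to rigid isotopy is the deformation form of Hilbert's sixteenth problem. For plane curves of degrees $4$, $5$ and $6$ it is due to Klein, Kharlamov \cite{Kh} and Nikulin \cite{Ni}, respectively. Degtyarev and Zvonilov \cite{DZ} treated curves of bidegree $(3,3)$ on quadrics, which are canonical curves of genus $4$. Mikhalkin and Orevkov \cite{MO} studied space curves of degree at most $6$.

Intersections of three real quadrics are usually approached through the plane curve of singular members of the net and its theta characteristic. In this way Degtyarev, Itenberg and Kharlamov \cite{DIK} bounded the number of their components in every dimension. For nets in $\PP^4$, one obtains a plane quintic with an even theta characteristic. The parallel problem for odd theta characteristics, which concerns cubic threefolds with a line, was solved by Finashin and Kharlamov \cite{FK}. We know of no earlier classification for nets in $\PP^4$. One difficulty with the plane quintic is that it may become singular, and change its topology, in the course of a rigid isotopy. We will not use it.

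Two invariants of a real curve $C$ are classical. One is the number $k$ of components of $C(\RR)$, which we call \emph{ovals}. The other records whether $C$ is \emph{dividing}, that is, whether $C(\CC)\setminus C(\RR)$ is disconnected. Together they form the \emph{topological type} of $C$.

The equations $Q_1,Q_2,Q_3$ of $C$ supply a third invariant. Every oval lifts to a closed loop $x(\theta)$ in $\RR^5\setminus\{0\}$, and the vectors
\[
x,\quad \dot x,\quad \nabla Q_1(x),\quad \nabla Q_2(x),\quad \nabla Q_3(x)
\]
form a loop in $\GL_5(\RR)$. For a small oval born from an isolated real node, this loop is not contractible. We call an oval \emph{twisted} if the loop is contractible, and we write $\nu$ for the number of twisted ovals. The distinction is Pontryagin's invariant of a framed circle.

\begin{mainresult}\label{MT1}
Two smooth real complete intersections of three quadrics in $\PP^4$ are rigidly isotopic if and only if they have the same topological type and the same number of twisted ovals. The values that occur are those in Table \ref{table}. In particular, there are exactly $18$ rigid isotopy classes.
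\end{mainresult}

\begin{table}[htb]
\caption{The rigid isotopy classes.}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}
\hline
Type & Ovals $k$ & Twisted ovals $\nu$ & Classes\\
\hline\hline
non-dividing & $0$ & $0$ & $1$\\
\hline
non-dividing & $1,2,3,4,5$ & $0,1$ & $10$\\
\hline
dividing & $2$ & $0,1,2$ & $3$\\
\hline
dividing & $4,6$ & $0,1$ & $4$\\
\hline
\end{tabular}
\end{table}

The parity of $\nu$ can be read off algebraically. The triples of quadrics that do not define a smooth curve form an irreducible hypersurface \cite{Be}. Let $\Disc$ be a reduced real equation of it.

\begin{mainresult}\label{MT2}
After replacing $\Disc$ by $-\Disc$ if necessary, we have
\[
\sgn \Disc(Q_1,Q_2,Q_3)=(-1)^{k-\nu}
\]
for every real triple defining a smooth curve. Hence the topological type and the sign of the discriminant determine the rigid isotopy class, with one exception: dividing curves with two ovals and positive discriminant form two classes.
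\end{mainresult}

The restrictions on $\nu$ in Table \ref{table} have a concrete meaning for curves on a sphere.

\begin{corollary}\label{C:link}
Let $C\subset\PP^4$ be a smooth real complete intersection of three quadrics, one of which has real locus $S^3$. Suppose that some oval has odd linking number in $S^3$ with the union of the others. Then $C$ is dividing and has exactly two ovals.
\end{corollary}

To prove Main Theorem \ref{MT1}, we enlarge $\cN$ to the space of all smooth canonical curves of genus $5$. The real components of the larger space are indexed by topological types, and the added curves, which are the trigonal ones, form a smooth wall. Counting the components of the wall shows that there are at most $18$ classes. As a curve approaches the wall, its net tends to the net of a cubic scroll. We compute the twisting of every oval from this degeneration, and find $18$ different values of the invariants.

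The paper is arranged as follows. Section \ref{S:framing} defines twisted ovals and studies them near a nodal curve (Proposition \ref{P:node}). Section \ref{S:wall} finds the components of the trigonal wall (Theorem \ref{T:wall}) and describes the nets close to it (Theorem \ref{T:crossing}). Section \ref{S:proofs} deduces the results stated above.

\section{Framing analysis}\label{S:framing}

\subsection{Notation and conventions}
A smooth real curve is geometrically connected and smooth at all of its complex points. We regard a triple $Q=(Q_1,Q_2,Q_3)$ of real quadratic forms as a map $\RR^5\to\RR^3$, and give both spaces their standard inner products. If $w$ is a vector and $\eta$ is a covector, then $w\otimes\eta$ is the linear map $v\mapsto\eta(v)w$.

For $n\geq3$, each component of $\GL_n(\RR)$ has fundamental group $\ZZ/2$. We write $[\Phi]\in\ZZ/2$ for the class of a loop $\Phi$. The class is additive under pointwise products and is unchanged by adding an identity block. A full rotation of a plane has class $1$.

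\subsection{Twisted ovals}
Let $C\subset\PP^4$ be a smooth real canonical curve and let $O$ be an oval of $C$. Since $\cO_C(1)\simeq\omega_C$ over $\RR$, the real line bundle $\cO(1)|_O$ is the cotangent bundle of a circle, and so is trivial. Therefore a regular parametrization of $O$ lifts to a closed loop $x(\theta)$ in $\RR^5\setminus\{0\}$.

Suppose that $C$ is the complete intersection defined by $Q$. Then $dQ_x$ is surjective, with kernel spanned by $x$ and $\dot x$. Hence the linear maps
\begin{equation}\label{E:frame}
\Phi_O=(x,\dot x,dQ_x)\colon\ v\longmapsto \bigl(x\cdot v,\ \dot x\cdot v,\ dQ_x(v)\bigr)
\end{equation}
form a loop in $\GL_5(\RR)$.

\begin{definition}
The oval $O$ is \emph{twisted} if $[\Phi_O]=0$, and \emph{untwisted} if $[\Phi_O]=1$.
\end{definition}

Changing the basis of the net, or the sign of $x$, multiplies $\Phi_O$ by a constant matrix. Reversing the orientation of $O$ does the same and also reverses the loop. Any other change of parametrization or of lift is realized by a homotopy. Thus $[\Phi_O]$ depends only on $C$ and $O$. It is locally constant in families, so $\nu$ is invariant under rigid isotopy.

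\subsection{Nodal degenerations}

\begin{prop}\label{P:node}
Let $Q(t)$, $|t|\leq\epsilon$, be a smooth path of real triples, defining curves $C_t$. Suppose that $C_t$ is smooth for $t\neq0$, that $C_0$ has one node and no other singularity, and that the total space of the family is smooth. Then the numbers of untwisted ovals of $C_\epsilon$ and $C_{-\epsilon}$ have opposite parity.
\end{prop}

\begin{proof}
Set $D=\diag(-1,1,-1,-1,-1)$, and let
\[
Y=\{\pm1,\pm D\}\backslash\GL_5(\RR)=\{1,D\}\backslash\GL_5^+(\RR).
\]
A lift of $D$ to $\mathrm{Spin}(5)$ is a product of four orthonormal vectors, so its square is $1$. Therefore $\pi_1(Y)\simeq(\ZZ/2)^2$, and $\pi_1(\GL_5^+(\RR))$ injects into $H_1(Y;\ZZ/2)$.

The node $x_0$ is real because it is unique. The real points of the total space form a compact surface $X$ with boundary $C_\epsilon(\RR)\sqcup C_{-\epsilon}(\RR)$. At a point of $X\setminus\{x_0\}$, choose a unit representative $x$ and a unit vector $\dot x\perp x$ tangent to the fibre. The four choices of signs change \eqref{E:frame} by $\pm1$ and $\pm D$. We obtain a continuous map $X\setminus\{x_0\}\to Y$. Consequently, the sum of the classes $[\Phi_O]$ over all ovals of $C_{\pm\epsilon}$ is the class in $H_1(Y;\ZZ/2)$ of a small circle around $x_0$. We must show that this class is non-zero.

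Choose the basis of the net so that $dQ_3$ vanishes at $x_0$ for $t=0$. Let $P\subset x_0^\perp$ be the common kernel of $dQ_1$ and $dQ_2$ there. It is a plane, and the Hessian $B$ of $Q_3$ is non-degenerate on it. The plane $P$ is also the tangent plane of $X$ at $x_0$. In local coordinates $z\in P$ on $X$, we have $t=O(|z|^2)$ and
\[
dQ_3|_P=B(z,\,\cdot\,)+O(|z|^2).
\]
Along a small circle, rescale $dQ_3$ and subtract its projection to the span of $dQ_1$ and $dQ_2$. This does not change the homotopy class. As the radius tends to zero, the rows $x,dQ_1,dQ_2$ become constant, the last row makes one full turn in $P^*$, and $\dot x\in P$ stays in its kernel. The loop is therefore homotopic to a full rotation of $P$, which has class $1$.
\end{proof}

\section{Geometry of the trigonal wall}\label{S:wall}

\subsection{Main results}
Let $\cH$ be the Hilbert scheme of smooth canonical curves of genus $5$ in $\PP^4$. It is a $\PGL_5$-torsor over the moduli stack of non-hyperelliptic curves, so it is smooth of dimension $36$.

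We use the following classical description of these curves; see \cite[Chapters III and V]{ACGH} and \cite[\S6]{Sch}. The quadrics containing $C\in\cH$ form a net. If $C$ is not trigonal, it is the complete intersection of this net. If $C$ is trigonal, the net cuts out a smooth cubic scroll $S$, whose ruling induces the unique $g^1_3$. In that case $C\in|3H-F|$, where $H$ is a hyperplane section and $F$ is a ruling. Thus
\[
\cH=\cN\sqcup\cT,
\]
where $\cT$ is the closed locus of trigonal curves.

If $C\in\cT(\RR)$, then $S$ and its directrix line are real. The directrix is a section of the ruling, so the $g^1_3$ is given by a real morphism $f\colon C\to\PP^1$. The \emph{degree} of an oval $O$ is the absolute value of the topological degree of $f\colon O\to\PP^1(\RR)$.

\begin{theorem}\label{T:wall}
\hfill
\begin{enumerate}
\item The manifold $\cH(\RR)$ has one component for each of the nine topological types: non-dividing with $0\leq k\leq5$, and dividing with $k=2,4,6$.
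\item The set $\cT(\RR)$ is a closed smooth hypersurface in $\cH(\RR)$.
\item This hypersurface has nine components. For each topological type with $k\geq1$, there is one on which the degrees of the ovals are $(1,0,\dots,0)$. On the remaining one, the curves are dividing and have two ovals, of degrees $(1,2)$.
\end{enumerate}
\end{theorem}

Part (1) follows from the theory of moduli of real curves, and part (3) is a special case of Natanzon's classification of real meromorphic functions \cite[Chapter 3]{Na}. We include a direct argument for the case we need. The main new step is the next theorem.

\begin{theorem}\label{T:crossing}
Let $C\in\cT(\RR)$. There is a smooth family of real curves $C_t\subset\PP^4$, $|t|<\epsilon$, with $C_0=C$ and $C_t\in\cN(\RR)$ for $t\neq0$, which has the following property. Let $O$ be an oval of $C$ of degree $d$, and let $O_t$ be the corresponding oval of $C_t$.
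\begin{enumerate}
\item If $d=0$, then $O_t$ is untwisted for all $t\neq0$.
\item If $d=1$, then $O_t$ is twisted for exactly one sign of $t$.
\item If $d=2$, then $O_t$ is twisted for all $t\neq0$.
\end{enumerate}
\end{theorem}

\subsection{The cubic scroll}\label{S:scroll}
A smooth real cubic scroll is the projectivization of $\cO(2)\oplus\cO(1)$ over $\PP^1_\RR$. In suitable real coordinates it is therefore parametrized by
\begin{equation}\label{E:param}
x=(x_0,x_1,x_2,y_0,y_1)=(\alpha s^2,\ \alpha su,\ \alpha u^2,\ \beta s,\ \beta u),
\end{equation}
and the ruling is $f=[s:u]$. Set $l=(x_0,x_1,y_0)$ and $m=(x_1,x_2,y_1)$. The ideal of $S$ is generated by the components of the cross product
\[
Q=l\times m=(x_1y_1-x_2y_0,\ x_1y_0-x_0y_1,\ x_0x_2-x_1^2).
\]
They satisfy the linear syzygies
\begin{equation}\label{E:syz}
l\cdot Q=m\cdot Q=0.
\end{equation}
On the affine cone $\widehat S$ we have $l=sw$ and $m=uw$, where
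\[
w=(\alpha s,\alpha u,\beta).
\]
At a non-zero real point $x\in\widehat S$, the map $dQ_x$ has rank $2$. Differentiating \eqref{E:syz} identifies its image, and we get
\begin{equation}\label{E:dQ}
\ker dQ_x=T_x\widehat S,\qquad \operatorname{im}dQ_x=w^\perp .
\end{equation}

A member of $|3H-F|$ has an equation
\[
G=\sum_{i=0}^3\alpha^i\beta^{3-i}p_{i+2}(s,u),
\]
where $p_j$ is a binary form of degree $j$. In particular, $\dim|3H-F|=17$. Each monomial of $G$ is a component of $w$ times a product of two of the coordinates \eqref{E:param}. So if $G$ is real, we can write
\begin{equation}\label{E:G}
G=w\cdot R
\end{equation}
for a triple $R$ of real quadratic forms on $\RR^5$.

\subsection{Components of the wall}

\begin{proof}[Proof of Theorem \ref{T:wall}]
(1) The list of topological types is classical. The real curves of a given type are parametrized by a connected $12$-dimensional manifold, the fixed locus of an antiholomorphic involution of Teichm\"uller space; see \cite{SS} or \cite[Chapter 2]{Na}. The hyperelliptic curves form a closed submanifold of codimension $3$ in it, so their complement is non-empty and connected. A path in this complement lifts to $\cH(\RR)$ by choosing real bases of $H^0(\omega)$. Two real canonical embeddings of the same curve differ by an element of $\PGL_5(\RR)\simeq\mathrm{SL}_5(\RR)$, and this group is connected.

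\smallskip

(2) Smooth cubic scrolls form a single $\PGL_5$-orbit. The stabilizer is the automorphism group of the plane blown up at a point, so the orbit has dimension $24-6=18$. Sending a curve to its net maps the reduced scheme $\cT$ equivariantly onto this orbit. The fibre over $S$ is the set of smooth members of $|3H-F|$, all of which are canonical curves by adjunction. Hence $\cT$ is smooth of dimension $35$, and the claim follows by taking real points.

\smallskip

(3) We classify real triple covers $f\colon C\to\PP^1$ of genus $5$ up to deformation. Such a curve is never hyperelliptic, so, as in (1), a deformation of covers gives a path in $\cT(\RR)$. The topological type and the degrees of the ovals are constant on each component of $\cT(\RR)$. It is therefore enough to show that the nine listed cases occur, that there are no others, and that each is a single deformation class of covers.

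After a small real deformation, $f$ has $14$ distinct simple branch points. The real ones cut $\PP^1(\RR)$ into arcs, over which the fibres have alternately one and three real points. Call these $1$-arcs and $3$-arcs. If no branch point is real, regard the whole circle as one arc.

At each end of a $3$-arc, two of the three real sheets come together. Suppose that the pairs at the two ends are different. Shrinking the arc then leads to a smooth cover with a triple point, along a family with local model $z\mapsto z^3+cz$. Continuing through $c=0$ makes the two branch points non-real. After finitely many such moves, every $3$-arc with endpoints is the image of an oval of degree $0$.

The cover is determined by its restriction $V$ to the upper half-plane, together with the action of complex conjugation on the sheets over each arc. We use the fact that the braid group acts transitively on the sequences of transpositions of a given length and product that generate $S_3$ \cite{Kl}.

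\emph{Case I: There is no $1$-arc.} Then no branch point is real, and $C$ is the double of $V$. Thus $C$ is dividing, and $V$ is connected with $7$ branch points. The monodromy along the boundary is odd, so it is a transposition. There are two ovals, of degrees $1$ and $2$. Such covers exist by Riemann's existence theorem, and they form one class by braid transitivity.

\emph{Case II: There is a $1$-arc.} Then one oval maps homeomorphically to $\PP^1(\RR)$, and the other $k-1$ ovals have degree $0$. The first oval singles out a sheet of $V$ along the whole boundary, which we label $1$. Conjugation exchanges sheets $2$ and $3$ over the $1$-arcs and fixes them over the $3$-arcs.

There are $2(k-1)$ real branch points, so $V$ has $n=8-k$ branch points. Its monodromy is a sequence of $n$ transpositions whose product fixes $1$, and hence equals $(23)^n$. The curve $C$ is connected exactly when some transposition moves $1$. There are two possibilities.
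\begin{enumerate}
\item[(a)] The transpositions generate $S_3$. This is possible exactly when $n\geq3$, that is, for $1\leq k\leq5$. The surface $V$ is connected and is glued to its conjugate over the $1$-arcs at non-real points. So $C$ is non-dividing.
\item[(b)] Up to exchanging $2$ and $3$, all the transpositions equal $(12)$. This is possible exactly when $n$ is even and positive, that is, for $k=2,4,6$. Now $V=V_{12}\sqcup V_3$, and away from $C(\RR)$ the piece $V_{12}$ is glued only to the conjugate of $V_3$. So $C$ is dividing.
\end{enumerate}
All these data are realized, by Riemann's existence theorem. For a fixed $k$, we can move the $3$-arcs and the non-real branch points to a standard position. In (b) the monodromy is then unique, and in (a) it is unique up to braid moves. Each case is therefore a single class.
\end{proof}

\subsection{Nets near the scroll}
Fix $C\in\cT(\RR)$, with scroll and equation $G=w\cdot R$ as in Section \ref{S:scroll}. We perturb the net of the scroll in the direction of $R$. This degeneration, with the limit curve computed from the syzygies \eqref{E:syz}, is used by Fedorchuk and Smyth in the proof of \cite[Proposition 4.1]{FS}.

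\begin{lemma}\label{L:family}
For small $t\neq0$, the triple $Q+tR$ defines a smooth curve $C_t$. Together with $C_0=C$, these curves form a smooth family.
\end{lemma}

\begin{proof}
Let $\cC\subset\PP^4\times\mathbb A^1$ be defined by $Q+tR=0$ and $l\cdot R=m\cdot R=0$. Its fibre at $t=0$ is $C$, by \eqref{E:G}. The syzygies give
\begin{equation}\label{E:syz-t}
l\cdot(Q+tR)=t\,(l\cdot R),\qquad m\cdot(Q+tR)=t\,(m\cdot R),
\end{equation}
so the other fibres are defined by $Q+tR$ alone.

Take a complex point of $C$. Some component of $l$ or $m$ is non-zero there, say $l_i$. Near this point, let $\cC'$ be defined by the three equations
\[
Q_j+tR_j=0\quad(j\neq i),\qquad l\cdot R=0.
\]
For $t=0$, the first two are local equations of $S$ and the third cuts out $C$ on $S$. Hence $\cC'$ is smooth over $\mathbb A^1$ at the point. By \eqref{E:syz-t}, both $Q_i+tR_i$ and $t\,(m\cdot R)$ vanish on $\cC'$. Since $t$ is not a zero divisor on $\cC'$, we get $\cC'=\cC$ locally. The lemma follows because $\cC$ is proper over $\mathbb A^1$.
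\end{proof}

Let $O$ be an oval of $C$. Lift the ovals $O_t$ to loops $x_t(\theta)$ that depend smoothly on $t$, and write $x=x_t|_{t=0}$. Along $O$, normalize the parameters in \eqref{E:param} by $s^2+u^2=1$. The triple $(s,u,w)$ is then determined by $x$ up to a common sign. After one circuit of an oval of degree $d$, it is multiplied by $(-1)^d$.

The loops $\Phi_{O_t}$ degenerate as $t\to0$, because $dQ$ has rank $2$ on the scroll. The next lemma shows that they have limits after rescaling.

\begin{lemma}\label{L:limit}
There is a unit vector $n(\theta)\in T_x\widehat S$, orthogonal to $x$ and $\dot x$ and defined up to the same sign as $w$, such that
\[
\Phi_\pm=\bigl(x,\ \dot x,\ dQ_x\pm w\otimes n\bigr)
\]
are loops in $\GL_5(\RR)$, and $[\Phi_{O_t}]=[\Phi_{\sgn t}]$ for small $t\neq0$. Here $n$ is regarded as a covector by means of the inner product.
\end{lemma}

\begin{proof}
Keep the values $s(\theta),u(\theta)$ from $t=0$. At the point $x_t(\theta)$, set
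\[
J_t=dQ+t\,dR,\qquad w_t=s\,l+u\,m,\qquad \eta_t=s\,d(l\cdot R)+u\,d(m\cdot R).
\]
Then $w_0=w$. Differentiating \eqref{E:syz-t} at a zero of $Q+tR$ gives
\[
w_t\cdot J_t=t\,\eta_t .
\]
Let $\pi_t$ be the orthogonal projection of $\RR^3$ onto $\RR w_t$. The operators $(1-\pi_t)+|t|^{-1}\pi_t$ form a loop of positive definite matrices. Composing $J_t$ with them therefore does not change $[\Phi_{O_t}]$. The composite is
\[
(1-\pi_t)J_t+\sgn(t)\,\frac{w_t\otimes\eta_t}{|w_t|^2}.
\]
By \eqref{E:dQ}, it converges uniformly to $dQ_x\pm|w|^{-2}w\otimes\eta_0$ as $t\to0^\pm$.

On $\widehat S$ we have $l\cdot R=sG$ and $m\cdot R=uG$, and $G$ vanishes on $O$. Hence $\eta_0$ restricts to $dG$ on $T_x\widehat S$. Since $C$ is smooth, the kernel of this restriction is spanned by $x$ and $\dot x$.

For any covector $\eta$, \eqref{E:dQ} shows that the kernel of $dQ_x+w\otimes\eta$ is $T_x\widehat S\cap\ker\eta$. Thus the limiting frames are invertible. They remain so when we move $\eta_0$ linearly to its orthogonal projection on $T_x\widehat S$, and when we rescale it by a positive function. Take $n$ to be the unit vector in the direction of this projection.
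\end{proof}

\subsection{Proof of Theorem \ref{T:crossing}}
We use the family of Lemma \ref{L:family}. By Lemma \ref{L:limit}, it remains to compute $[\Phi_\pm]$.

Let $r_w$ be the orthogonal reflection of $\RR^3$ that fixes $w^\perp$. By \eqref{E:dQ},
\[
\Phi_-=\diag(1,1,r_w)\,\Phi_+ .
\]
The map $-r_w$ is the half-turn about $w$, and it lifts to the unit quaternion $w/|w|$. This lift closes up exactly when $d$ is even. Therefore
\begin{equation}\label{E:jump}
[\Phi_-]=[\Phi_+]+d\pmod 2,
\end{equation}
which proves (2).

Suppose now that $d$ is even. Put
\[
(s,u)=(\cos\phi,\sin\phi),\qquad(\alpha,\beta)=(\cos\chi,\sin\chi).
\]
Then \eqref{E:param} defines a four-sheeted covering of $S(\RR)$ by the torus $\TT=(\RR/2\pi\ZZ)^2$. Its deck group is generated by
\[
\iota(\phi,\chi)=(\phi+\pi,-\chi),\qquad \kappa(\phi,\chi)=(\phi,\chi+\pi).
\]
Both $x$ and $(s,u)$ close up along $O$. So the preimage of $O$ consists of four disjoint simple closed curves. Let $\gamma$ be one of them, oriented so that its homology class is $(d/2,e)$.

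We claim that $e=0$. If $d=0$, the image of $\gamma$ in the torus $\TT/\kappa$ is a simple closed curve of class $(0,2e)$. Such a class is zero or primitive, so $e=0$. If $d=2$, the disjoint curves $\gamma$ and $\iota(\gamma)$ have classes $(1,e)$ and $(1,-e)$. Their intersection number is $\pm2e$, and again $e=0$.

The vectors $x$ and $w$ are defined on all of $\TT$. Since $\TT$ is orientable, every smooth simple closed curve in it carries a continuous unit vector $n\in T_x\widehat S$ orthogonal to $x$ and $\dot x$. So the formula of Lemma \ref{L:limit} attaches a loop in $\GL_5(\RR)$ to every such curve. Its class is invariant under isotopy in $\TT$, and it is independent of the sign of $n$ by the proof of \eqref{E:jump}. We may therefore replace $\gamma$ by any isotopic curve.

\emph{Case $d=0$.} The curve $\gamma$ bounds a disc, so we take it to be a small circle. As the circle shrinks, $x$, $w$ and $dQ_x$ become constant, while $\dot x$ and $n$ make one full turn in the plane $T_x\widehat S\cap x^\perp$. Both the covector $x$ and the map $dQ_x$ vanish on this plane. Hence the loop is homotopic to a constant matrix composed with a full rotation of the plane. Its class is $1$, which proves (1).

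\emph{Case $d=2$.} The curve $\gamma$ has class $(1,0)$, so we take it to be $\chi=\pi/2$. Along this curve,
\[
x=(0,0,0,s,u),\qquad \dot x=(0,0,0,-u,s),\qquad w=(0,0,1),
\]
and $n$ is a positive multiple of $(s^2,su,u^2,0,0)$. Moreover,
\[
dQ_x=(u\,dx_1-s\,dx_2,\ s\,dx_1-u\,dx_0,\ 0).
\]
After permuting the columns and rescaling the last row, $\Phi_+$ is block diagonal with blocks
\[
\begin{pmatrix}s&u\\-u&s\end{pmatrix}
\qquad\text{and}\qquad
A(\phi)=\begin{pmatrix}0&u&-s\\-u&s&0\\ s^2&su&u^2\end{pmatrix},
\qquad 0\leq\phi\leq2\pi .
\]
The first block is a full rotation and contributes $1$. For the second, note that $\det A=s^4+s^2u^2+u^4>0$ and
\[
A(\phi+\pi)=E\,A(\phi),\qquad E=\diag(-1,-1,1).
\]
Lift $A$ to a path $\widetilde A$ in the universal cover of $\GL_3^+(\RR)$. Then $\widetilde A(\phi+\pi)=\widetilde E\widetilde A(\phi)$ for a fixed lift $\widetilde E$ of $E$, and so $\widetilde A(2\pi)=\widetilde E^2\widetilde A(0)$. A lift of a half-turn is a purely imaginary unit quaternion, whose square is $-1$. Thus $[A]=1$, and $[\Phi_\pm]=1+1=0$. This proves (3). \qed

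\section{Proofs of the main results}\label{S:proofs}

\begin{proof}[Proof of Main Theorem \ref{MT1}]
Fix a topological type. Let $M$ be the corresponding component of $\cH(\RR)$, let $Z=M\cap\cT(\RR)$, and let $c$ be the number of components of $Z$. The rigid isotopy classes of this type are the components of $M\setminus Z$.

By Theorem \ref{T:wall}, $M$ is a connected manifold and $Z$ is a closed smooth hypersurface. With coefficients in $\ZZ/2$, the Thom isomorphism gives an exact sequence
\[
H_0(Z)\simeq H_1(M,M\setminus Z)\longrightarrow H_0(M\setminus Z)\longrightarrow H_0(M).
\]
Hence $M\setminus Z$ has at most $c+1$ components. We check that $\nu$ takes $c+1$ different values on $M\setminus Z$, using Theorem \ref{T:wall}(3) and Theorem \ref{T:crossing}.
\begin{itemize}
\item If $k=0$, then $c=0$, and $\nu=0$.
\item If the type is dividing with $k=2$, then $c=2$. The values $0$ and $1$ occur near a trigonal curve with degrees $(1,0)$. The values $1$ and $2$ occur near a trigonal curve with degrees $(1,2)$.
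\item In all other cases $c=1$. The values $0$ and $1$ occur near a trigonal curve with degrees $(1,0,\dots,0)$.
\end{itemize}
Since $\nu$ is constant on each component, there are exactly $c+1$ components, $\nu$ distinguishes them, and it takes no other values. Summing over the nine types gives $9+9=18$ classes.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{MT2}]
A general point of the irreducible hypersurface $\Disc=0$ defines a curve with exactly one node $x_0$ and no other singularity, as one sees from a Lefschetz pencil of quadric sections of a smooth intersection of two quadrics. Let $a\cdot Q$ be the member of the net that is singular at $x_0$. The tangent hyperplane to $\Disc=0$ consists of the variations $\delta Q$ with $a\cdot\delta Q(x_0)=0$. So a path that crosses the hypersurface transversally at such a point has smooth total space.

Join two real triples with $\Disc\neq0$ by a general smooth path. It crosses $\Disc=0$ finitely many times, transversally and at points of this kind. At each crossing $\Disc$ changes sign, because it is a reduced equation. By Proposition \ref{P:node}, the parity of $k-\nu$ changes as well. Hence $(-1)^{k-\nu}\sgn\Disc$ is constant, which proves the formula. The last assertion follows from Table \ref{table}.
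\end{proof}

\begin{proof}[Proof of Corollary \ref{C:link}]
Choose an affine chart in which $Q_1=0$ is the unit sphere $S^3\subset\RR^4$. Then $C(\RR)$ is the regular zero set of the map $(Q_2,Q_3)\colon S^3\to\RR^2$, and this gives each oval $O$ a framing. Let $O'$ be the push-off of $O$ along this framing.

The rows $x$ and $dQ_1$ of $\Phi_O$ extend over the simply connected manifold $S^3$. So $[\Phi_O]$ is the class of the loop formed by the tangent vector and the framing of $O$, taken in any parallelization of $S^3$. For a framed knot, this class is $1$ exactly when the self-linking number is even. Thus $O$ is twisted exactly when $\lk(O,O')$ is odd.

The preimage of a general ray in $\RR^2$ is a Seifert surface for $C(\RR)$. Pushing $O$ off in the direction of a different ray makes $O'$ disjoint from this surface, so $\lk(O',C(\RR))=0$. It follows that $O$ is twisted exactly when $\lk(O,C(\RR)\setminus O)$ is odd. The sum of these numbers over all ovals is even, so $\nu$ is even. By hypothesis $\nu>0$. Table \ref{table} now shows that $\nu=k=2$ and that $C$ is dividing.
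\end{proof}

\end{document}
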